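\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,hyperref}
\setlist[enumerate,1]{label=(\roman*)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmmain}{Theorem \ref{thm:main}}
\newtheorem*{thmcharp}{Theorem \ref{thm:charp}}
\newtheorem*{thmhess}{Theorem \ref{thm:hessian}}

\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\DD{\mathcal D}
\def\EE{\mathcal E}
\def\II{\mathcal I}
\def\LL{\mathcal L}
\def\MM{\mathcal M}
\def\NN{\mathcal N}
\def\OO{\mathcal O}
\def\XX{\mathcal X}
\def\Mv{\overline{M}_X(v)}
\def\Usm{U_{\mathrm{sm}}}
\def\Unor{U_{\mathrm{nor}}}
\def\git{/\!/}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Hom}{Hom}
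\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Theta divisors of singular cubic threefolds and moduli of sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a smooth complex cubic threefold $X$, the moduli space $\Mv$ of semistable sheaves of class $v=(3,-H,-H^2/2,H^3/6)$ is known to be the blow up of the theta divisor at its singular point. We describe $\Mv$ for every cubic threefold with rational singularities, isolated or not. It is Cohen--Macaulay of dimension four, and it arises from the blow up of the limit theta divisor by contracting one rational curve for each singular point of $X$. The hypothesis on the singularities cannot be weakened.

For smooth $X=\{f=0\}$, we extend the original description to every characteristic. We also show that over $\C$ the singularity of the theta divisor is $f+\Hess(f)=0$, which is never a cone.
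\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Few moduli spaces of sheaves on threefolds have been described completely, and little is known about their behavior when the threefold becomes singular. One complete description concerns a smooth complex cubic threefold $X\subset\P^4$ and the Chern character $v=(3,-H,-\frac12H^2,\frac16H^3)$. Bayer, Beentjes, Feyzbakhsh, Hein, Martinelli, Rezaee and Schmidt \cite[Theorem 7.1]{BBF} proved that the Gieseker moduli space $\Mv$ is the blow up of the theta divisor of the intermediate Jacobian $J(X)$ at its singular point, with exceptional divisor $X$.

In this paper, we determine what becomes of this theorem when $X$ degenerates. For a normal cubic $X$, let $\Mv$ be the moduli space of Gieseker-semistable sheaves with determinant $\OO_X(-1)$ and Hilbert polynomial $p(n)=\frac32n(n+1)^2$. For smooth $X$, this is the space above.

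Let $U$ be the space of cubic forms that define threefolds with rational singularities. These are all normal cubics except the cones over plane curves. They include the Segre cubic, the chordal cubic, and the cones over smooth cubic surfaces. Take a smooth variety, projective over $U$, that is birational over $U$ to the family of theta divisors of smooth cubics. Let $\Theta\to U$ be its relative canonical model, and let $\Theta_X$ be the fiber corresponding to $X$. This is the classical theta divisor when $X$ is smooth. For any hyperplane section $X$ of a general cubic fourfold, it is the theta divisor of the compactified intermediate Jacobian of \cite{LSV}, see Proposition \ref{prop:LSV}.

\begin{thmmain}
The schemes $\Mv$ and $\Theta_X$ form flat families over $U$. Let $X$ be a cubic threefold with rational singularities.
\begin{enumerate}
\item The moduli space $\Mv$ is connected and Cohen--Macaulay of pure dimension four.
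\item The scheme $\Theta_X$ is Gorenstein, and it has a point $0$ whose tangent cone is the affine cone over $X$.
\item There is a morphism $\rho\colon\Bl_0\Theta_X\to\Mv$ that embeds the exceptional divisor $X$. It is an isomorphism over the complement of $\Sing X\subset\Mv$, and its fiber over each point of $\Sing X$ is $\P^1$.
\end{enumerate}
In particular, $\rho$ is an isomorphism if and only if $X$ is smooth.
\end{thmmain}

The range of the theorem is optimal. For every other normal cubic, $\Mv$ has dimension at least five. Moreover, the polarized family $\Theta\to U$ has no flat extension over any further cubic, normal or not (Proposition \ref{prop:sharp}).

\subsection*{Smooth cubics}
Our classification of semistable sheaves uses no wall-crossing. For smooth cubics, this lets us remove the hypothesis on the ground field. We do not treat singular cubics in positive characteristic.

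\begin{thmcharp}
Let $X$ be a smooth cubic threefold over an algebraically closed field of any characteristic. Then $\Mv$ is a smooth irreducible fourfold. The theta divisor of $J(X)$ has exactly one singular point, and $\Mv$ is its blow up at this point, with exceptional divisor $X$.
\end{thmcharp}

The exceptional divisor only records the tangent cone of the singular point. Over $\C$, we determine the singularity itself.

\begin{thmhess}
Let $X=\{f=0\}$ be a smooth complex cubic threefold. The germ $(\Theta_X,0)$ is analytically isomorphic to $\{f+\Hess(f)=0\}\subset(\C^5,0)$. It has Milnor number $32$ and Tjurina number $31$. In particular, it is not isomorphic to the vertex of the cone over $X$, even formally.
\end{thmhess}

This corrects the first assertion of \cite[Lemma 7.5]{BBF}, which holds only after passing to associated graded rings. The main theorem of that paper is not affected.

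\subsection*{Proof ideas}
By restricting to a hyperplane section, we show that a semistable sheaf is either the syzygy sheaf $K_P$ of a point $P\in X$, or comes from a determinantal representation of a hyperplane section. The main step is an explicit versal deformation of the pair $(X,K_P)$, built from two anticommuting Clifford actions. It shows that when $P$ is singular, the universal moduli space is locally a cone over $\P^1\times\P^3$, up to a smooth factor. This cone has two small resolutions. We use the one with fibers $\P^3$ to prove flatness. The one with fibers $\P^1$ is the blow up of $\Theta$.

\subsection*{Related work}
The tangent cone of the theta divisor of a smooth cubic is described in \cite{Bea82}. Shinder and Soldatenkov \cite{SS} found its resolution, for general $X$, inside the symplectic eightfold of \cite{LLSvS}. Our use of determinantal representations and of their degeneration to a skew-symmetric matrix comes from \cite{LLSvS}. The theorem of \cite{BBF} has since been followed by results for other numerical classes \cite{LLPZ,MY}, again on smooth complex cubics.

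For a general cubic fourfold, the relative theta divisor is birational to a $\P^1$-bundle over the eightfold \cite{LSV}, and Sacc\`a \cite{Sac} showed that in the very general case it can be contracted after a Mukai flop. Theorem \ref{thm:main} gives a biregular description of each of its fibers. In positive characteristic, the intermediate Jacobian was studied by Achter \cite{Ach} and Ciurca \cite{Ciu}; the latter also studies theta divisors in characteristic two through Prym varieties.

\subsection*{Notation}
The ground field is $\C$, except in Section \ref{sec:charp}.
\begin{center}
\begin{tabular}{rl}
$S$ & the ring $\C[x_0,\dots,x_4]$\\
$X$, $H$ & the cubic defined by $f\in S_3$, and its hyperplane class\\
$Y$ & a hyperplane section $X\cap\Pi$, for $\Pi$ in the dual space $\P^\vee$\\
$\Usm\subset U\subset\Unor$ & the $f$ for which $X$ is smooth, has rational singularities, is normal\\
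$\XX$ & the universal cubic threefold\\
$\pi$ & the projection of a family to its base\\
$\deg F$ & the degree of $F$ on a general plane section, so $\deg\OO(1)=3$\\
$\mu(F)$ & the slope $\deg F/\operatorname{rk}F$\\
$\Hess(f)$ & the determinant of the matrix of second derivatives of $f$
\end{tabular}
\end{center}

\section{Cubic threefolds and their hyperplane sections}\label{sec:sections}

A normal cubic surface is either a cone over a smooth plane cubic, or a rational surface with at most rational double points. An integral non-normal cubic surface is singular along a line. See \cite{BW} for these facts.

\begin{lem}\label{lem:rational}
For a cubic threefold $X$, the following are equivalent:
\begin{enumerate}
\item $X$ has rational singularities;
\item $X$ is normal and is not a cone over a plane cubic;
\item a general hyperplane section of $X$ is normal and is not a cone.
\end{enumerate}
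\end{lem}

\begin{proof}
The triple points of $X$ form a linear space, so (ii) and (iii) are equivalent by Bertini's theorem. Rational singularities pass to general hyperplane sections, so (i) implies (iii). Under (iii), the cone over a general section has rational singularities. Scaling a coordinate degenerates $X$ to this cone, and rationality of singularities is an open condition \cite{Elk}.
\end{proof}

A $3\times3$ matrix $A$ of linear forms on $\P^3$ with $\det A\ne0$ defines a sheaf $L_A$ by
\[
0\to\OO_{\P^3}(-1)^{3}\xrightarrow{A}\OO_{\P^3}^{3}\to L_A\to0 .
\]
Its cycle is the divisor of $\det A$, and it determines $A$ up to row and column operations. By \cite[Proposition 2.1]{ES}, the $L_A$ are exactly the two-dimensional sheaves $L$ on $\P^3$ with
\begin{equation}\label{eq:ulrich}
\chi(L)=3,\qquad H^*(L(-1))=H^*(L(-2))=0,
\end{equation}
and a finite linear projection to $\P^2$ pushes $L_A$ forward to $\OO_{\P^2}^3$.

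Let $G\subset\mathrm{GL}_3\times\mathrm{GL}_3$ be the group of pairs with equal determinants. For a cubic surface $Y=\{g=0\}$, consider the affine scheme
\[
\Det(g)=\{A:\det A=g\}\git G .
\]
If $Y$ is integral, then the $L_A$ are simple. All orbits then have the same dimension, and so are closed. If $Y$ is smooth, the $L_A$ are the $72$ line bundles defined by twisted cubics, which correspond to the roots of $E_6$, see \cite{Bea00,LLSvS}.

\begin{lem}\label{lem:det}
The scheme $\Det(g)$ is finite if and only if $Y$ is normal and not a cone.
\end{lem}

\begin{proof}
If $Y$ is normal and not a cone, then the $L_A$ are reflexive of rank one, and the class group of $Y$ is countable. If $Y$ is a normal cone, it inherits a one-parameter family of representations from the smooth plane cubic \cite{Bea00}.

Let $Y$ be non-normal. In suitable coordinates, $g=x^TBx$ for $x=(x_1,x_2,x_3)^T$ and a matrix $B$ of linear forms. If $Y$ is singular along a line, we can take $B$ symmetric with zero last row. If $g$ has a linear factor, we can take $B$ with only one non-zero row. Let $A_0$ be the skew-symmetric matrix with adjugate $xx^T$. In both cases
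\[
\det(A_0+tB)=t\,x^TBx+t^2\operatorname{tr}(\operatorname{adj}(B)A_0)+t^3\det B=tg .
\]
If the curve $s^{-1}(A_0+s^3B)$ were constant in $\Det(g)$, all homogeneous invariants of positive degree would vanish at $A_0$. But substituting $0$ for $x_0$ and the three Pauli matrices for $x_1,x_2,x_3$, and taking the $6\times6$ determinant, gives an invariant that does not.
\end{proof}

\begin{lem}\label{lem:nodal}
Let $X$ be a general nodal cubic threefold. Then every hyperplane section is normal and not a cone, and the monodromy group of the smooth sections is $W(E_6)$.
\end{lem}

\begin{proof}
Cones and non-normal surfaces have codimension at least six among cubic surfaces. Hence, the threefolds with such a section have codimension at least two.

Write $f=x_4q+g$, with $q$ a fixed non-degenerate quadric and $g$ a general cubic in $x_0,\dots,x_3$. The sections that miss the node are the surfaces $g+\ell q=0$. They form a general fiber of the linear map that reduces cubic forms modulo $q$. Over a dense open set, this map is a topological fibration on the smooth cubics. Thus, the monodromy group of a general fiber is normal in the full monodromy group $W(E_6)$. The fiber through a one-nodal surface whose node is not on $q=0$ meets the discriminant transversally there. So a general fiber also has a transversal intersection point, and our subgroup contains a reflection. The reflections are all conjugate and generate $W(E_6)$.
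\end{proof}

\section{Construction of sheaves}\label{sec:construction}

In this section, we set up the moduli problem and construct two kinds of semistable sheaves. From now on, $X$ is normal. A sheaf with Hilbert polynomial $p$ has rank $3$ and slope $-1$, and
\[
p(-2)=-3,\qquad p(-1)=p(0)=0,\qquad p(1)=6 .
\]

Let $T$ be a scheme over $\Unor$, and let $\EE$ be a flat family of semistable sheaves on $\XX_T$ with Hilbert polynomial $p$. It is locally free on an open set $\XX_T^\circ$ whose complement has codimension at least two in each fiber. We say that $\EE$ \emph{has determinant $\OO(-1)$} if $\det\EE\cong\OO(-1)$ on $\XX_T^\circ$, locally on $T$.

\begin{lem}\label{lem:closed}
This condition is represented by a closed subscheme of $T$.
\end{lem}

\begin{proof}
By \cite[7.7.8]{EGA}, there is a coherent sheaf $\mathcal Q$ on $T$ with $\Hom(\bigwedge^3\EE_{T'},\OO(-1))=\Hom(\mathcal Q_{T'},\OO_{T'})$ for all $T'\to T$. The left side can be computed on $\XX^\circ_{T'}$. On a fiber, a non-zero element is an isomorphism over this open set, because the degrees agree. Thus, $\mathcal Q$ is locally cyclic, and its annihilator defines the required subscheme.
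\end{proof}

Simpson's construction \cite{Sim} now gives a projective morphism $\MM\to\Unor$ with fibers $\Mv$.

\begin{lem}\label{lem:subsheaves}
Let $Z$ be a normal cubic hypersurface of dimension two or three.
\begin{enumerate}
\item A reflexive sheaf of rank one and degree $d\le2$ on $Z$ has $h^0\le\max(d,1)$.
\item Let $F\subset\OO_Z^n$ be saturated of rank $r\in\{1,2\}$, with $\deg F\ge-r$. Then either $F$ is spanned by $r$ constant vectors, or $F\cong\OO_Z\oplus L$ with $\deg L=-2$.
\end{enumerate}
\end{lem}

\begin{proof}
In (i), the twist by $\OO(-1)$ has negative degree. Hence, sections restrict injectively to a general plane section, which is an elliptic curve.

In (ii), the Pl\"ucker coordinates of $F$ are sections of a sheaf of degree at most $r$. By (i), the rational map to the Grassmannian is either constant, or $r=2$, $\deg F=-2$, and the image is a line. The planes parametrized by such a line share a vector, which splits off.
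\end{proof}

For a point $P\in X$, and for a matrix $A$ on a hyperplane $\Pi$ with $\det A=f|_\Pi$, we define sheaves on $X$ by
\[
0\to K_P\to\OO_X^4\to\II_P(1)\to0,\qquad 0\to E_A\to\OO_X^3\to L_A\to0 .
\]
For smooth $X$, these are the sheaves of \cite[Section 5]{BBF}. They have Hilbert polynomial $p$, determinant $\OO_X(-1)$, and no cohomology. The sheaf $E_A(-2)$ has cohomology only in degree three. By Serre duality, $\hom(E_A,\OO_X)=3$ and $\hom(K_P,\OO_X)=4$.

\begin{lem}\label{lem:stable}
The sheaf $K_P$ is slope-stable, and so is $\Omega_{\P^3}(1)|_Y$ for any normal cubic surface $Y$. The sheaf $E_A$ is Gieseker-semistable, and it is slope-stable if $X\cap\Pi$ is integral.
\end{lem}

\begin{proof}
The first two sheaves are saturated in $\OO^4$ and have no sections, so Lemma \ref{lem:subsheaves} applies.

Let $F\subset E_A$ be saturated of rank $r\le2$, with $\deg F\ge-r$. Let $\bar F$ be its saturation in $\OO_X^3$, and set $L'=\bar F/F\subset L_A$. If $\deg\bar F=-2$, then $L'=0$ by purity of $L_A$, and $E_A$ has a section. This is impossible, so $\bar F=\OO_X^r$, and $L'$ has $r$ independent sections. The push-forward of $L'$ to $\P^2$ therefore contains $\OO^r\subset\OO^3$. Thus, $\chi(L'(n))\ge\frac r3\chi(L_A(n))$ for $n\gg0$, which means $\chi(F(n))\le\frac r3p(n)$. If $X\cap\Pi$ is integral, then $L'$ has multiplicity three and $\deg F=-3$, so no such $F$ exists.
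\end{proof}

\section{Set-theoretic description of the moduli space}\label{sec:classification}

The goal of this section is to show that there are no other semistable sheaves. For smooth $X$, this is \cite[Theorem 6.1]{BBF}.

\begin{thm}\label{thm:classification}
On a normal cubic threefold, every Gieseker-semistable sheaf with Hilbert polynomial $p$ and determinant $\OO_X(-1)$ is of the form $K_P$ or $E_A$.
\end{thm}

\begin{lem}\label{lem:evaluation}
Let $Z$ be as in Lemma \ref{lem:subsheaves}, and let $F$ be reflexive and slope-semistable on $Z$, of rank three and determinant $\OO_Z(-1)$. Let $F\to\OO_Z^n$ have linearly independent components, with $n\in\{3,4\}$. Then this map is injective. If $n=4$, then $F$ is the kernel of a map $\OO_Z^4\to\OO_Z(1)$ given by four independent linear forms.
\end{lem}

\begin{proof}
Let $\bar F$ be the saturation of the image. By independence, $\bar F$ is not spanned by fewer than $n$ constant vectors. By semistability, it has no summand of rank one and degree $-2$. If its rank $r$ were at most two, then $\deg\bar F\ge-r$ would contradict Lemma \ref{lem:subsheaves}. So the map is injective.

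If $n=4$, then $\bar F$ is the kernel of a map $\OO_Z^4\to\OO_Z(H-D)$ that is surjective in codimension one, where $D$ is the divisor of $\bar F/F$. If $D\ne0$, then Lemma \ref{lem:subsheaves}(i) shows that $\bar F$ is either constant, or equal to $\OO_Z^2\oplus L$ with $\deg L=-2$. Both were excluded. Hence, $D=0$ and $F=\bar F$. The linear forms are independent since $H^0(F)=0$.
\end{proof}

\begin{lem}\label{lem:restriction}
Let $E$ be as in Theorem \ref{thm:classification}. For a general hyperplane section $Y$, the reflexive sheaf $F=E^{\vee\vee}|_Y$ is slope-semistable.
\end{lem}

\begin{proof}
Otherwise, let $F'\subset F$ be a step of the Harder--Narasimhan filtration. The Grauert--M\"ulich construction \cite[proof of Theorem 3.1.2]{HL} gives a non-zero map from the relative tangent bundle of the incidence variety over $X$,
\[
\Omega_{\P^3}(1)|_Y\to\mathcal Hom(F',F/F')^{\vee\vee}.
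\]
As $F$ has rank $3$ and degree $-3$, consecutive slopes of its filtration differ by at least $1$. So the target has rank two and maximal slope at most $-1$. The source is stable of rank three and slope $-1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classification}]
Let $E$ be such a sheaf, and set $E'=E^{\vee\vee}$ and $F=E'|_Y$. Semistability and Serre duality give $H^0(F)=H^2(F)=0$. On the other hand, $\chi(F)\ge\chi(E|_Y)=0$, with equality only if $E'/E$ has finite length. Hence, $E'/E$ has finite length, $H^*(F)=0$, and $\chi(F(-1))=3$.

We claim that $H^1(F(n))=0$ for $n\ne-1$. By duality, $\hom(F,\OO_Y)=3+h^1(F(-1))$. If $h^1(F(-1))>0$, then $F\cong\Omega_{\P^3}(1)|_Y$ by Lemma \ref{lem:evaluation}, and the claim follows from the Euler sequence. Otherwise, the same lemma gives
\[
0\to F\to\OO_Y^3\to Q\to0,
\]
where $Q$ is one-dimensional and $h^0(Q(-1))=\chi(Q(-1))=0$. Thus, $Q$ is $0$-regular, and its negative twists have no sections. Since $H^0(\OO_Y^3)\to H^0(Q)$ is surjective, the same holds in every twist. This proves the claim.

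The group $H^1(E'(n))$ vanishes for $n\ll0$ by reflexivity, and $H^2(E'(n))$ vanishes for $n\gg0$. The claim and the restriction sequence now give
\[
H^1(E'(n))=0\ \text{ for } n\le-2,\qquad H^2(E'(n))=0\ \text{ for } n\ge-1 .
\]
As $H^0(E')=0$, we get $\chi(E')\le0=\chi(E)$, and so $E=E'$. Furthermore,
\[
\hom(E,\OO_X)=h^3(E(-2))=3+h^2(E(-2)).
\]

If $h^2(E(-2))>0$, then $E$ is the syzygy sheaf of four independent linear forms by Lemma \ref{lem:evaluation}. Since $\chi(E)=0$, their common zero $P$ lies on $X$, and $E=K_P$.

Otherwise, evaluation gives a sequence $0\to E\to\OO_X^3\to L\to0$. The determinant of the first map is a linear form $\ell$. By Cramer's rule, $\ell\cdot\OO_X(-1)^3\subset E$ in codimension one, hence everywhere. So $L$ is a sheaf on $\Pi=\{\ell=0\}$, with cycle $X\cap\Pi$. The map $E(-2)\to\OO_X(-2)^3$ is an isomorphism on cohomology by construction. The groups $H^0$, $H^2$, $H^3$ of $E(-1)$ vanish, and so does $H^1$ because $p(-1)=0$. Thus, $L$ satisfies \eqref{eq:ulrich}. After scaling a row, $L=L_A$ with $\det A=f|_\Pi$.
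\end{proof}

\section{Local structure of the moduli space}\label{sec:local}

In this section, we determine the scheme structure of $\MM$. Let $\Sigma\subset\XX$ be the set of pairs $(f,P)$ with $P\in\Sing X$. Let $\DD$ be the scheme of triples $(f,\Pi,A)$ with $f\in\Unor$ and $\det A=f|_\Pi$. It is smooth and irreducible, since $f\mapsto f|_\Pi$ is linear and surjective.

\begin{thm}\label{thm:local}
\begin{enumerate}
\item The map $P\mapsto K_P$ is a closed embedding $\XX\hookrightarrow\MM$.
\item The complement $\MM^\circ=\MM\setminus\XX$ is $\DD\git G$, and it is smooth at stable sheaves. The fiber of $\MM^\circ\to\Unor\times\P^\vee$ over $(f,\Pi)$ is the affine scheme $\Det(f|_\Pi)$.
\item \'Etale locally along $\XX$, the space $\MM$ is the product of $\mathbb A^{34}$ with the cone
\[
\{(m,\omega)\in\C^4\times\C^4: m\text{ and }\omega\text{ are linearly dependent}\}.
\]
Here $\XX$ is given by $\omega=0$, and $\Sigma$ by $m=\omega=0$.
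\end{enumerate}
In particular, $\MM$ is irreducible of dimension $39$ and has rational singularities.
\end{thm}

The last sentence follows from (ii), (iii), and Boutot's theorem \cite{Bou}. We write $\gamma\colon\MM^\circ\to\P^\vee$ for the map $E_A\mapsto\Pi$.

\begin{proof}[Proof of Theorem \ref{thm:local}, parts \textup{(i)} and \textup{(ii)}]
Since $\hom(K_P,\OO_X)=4$, the sheaf $\II_P(1)$ is the cokernel of the evaluation map of $K_P$. So $K_P$ determines $P$. Over the dual numbers, the same argument shows that a deformation of $P$ is trivial if the induced deformation of $K_P$ is trivial. This proves (i).

Let $\EE$ be a family over $T$ with determinant $\OO(-1)$ and fibers of the form $E_A$. By relative duality, $\pi_*\mathcal Hom(\EE,\OO)$ is locally free of rank three and commutes with base change. Locally on $T$, we obtain a sequence $0\to\EE\to\OO^3\to\LL\to0$ with $\LL$ flat. The determinant of the first map extends from $\XX_T^\circ$ to a linear form $\ell$. It defines a family of hyperplanes $\Pi$ and a family of surfaces $\mathcal Y$.

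On $\XX_T^\circ$, the form $\ell$ generates the Fitting ideal of $\LL$. The sheaves $\LL$ and $\OO_{\mathcal Y}$ are flat with Cohen--Macaulay fibers of dimension two, so they have no local sections supported outside $\XX_T^\circ$. Therefore, $\ell$ kills $\LL$, and $\LL$ is the cokernel of a matrix $A$ of linear forms on $\Pi$. Since Fitting ideals commute with restriction, $\det A$ vanishes on $\mathcal Y$. Hence, it is a unit multiple of $f|_\Pi$.

Conversely, the sheaves $E_A$ form a flat family over $\DD$. As $\DD$ is reduced, this family has determinant $\OO(-1)$, and the construction above recovers $\Pi$ and $L_A$ from it. Thus, the stack of sheaves of the form $E_A$ is $[\DD/G]$. This open substack is saturated, because the $K_P$ are stable. Part (ii) follows.
\end{proof}

\subsection{A family of matrix factorizations}
Let $P=(1:0:0:0:0)\in X$. Let $W=\C^4$, and view $x=(x_1,\dots,x_4)$ as an element of $W\otimes S$. Choose a vector space $\mathcal B$ of symmetric bilinear forms on $W$ with values in $S_1$, such that $B\mapsto B(x,x)$ is an isomorphism onto the $30$-dimensional space of cubics singular at $P$. Then
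\[
f=B_0(x,x)+x_0^2\,m_0(x)
\]
for unique $B_0\in\mathcal B$ and $m_0\in W^\vee$.

Let $\Lambda=\bigwedge^\bullet W\otimes S$. We give $W$ weight $\frac12$ and the $x_i$ weight $1$. We write $\iota$ for contraction and $[\ ,\ ]$ for the graded commutator. For $B\in\mathcal B$ and $w\in W\otimes S$, define odd operators on $\Lambda$ by
\[
a(w)=w\wedge{}+\iota_{B(w,-)},\qquad b(w)=w\wedge{}-\iota_{B(w,-)} .
\]
They satisfy $a(w)^2=-b(w)^2=B(w,w)$ and $[a(w),b(w')]=0$. Extend $b$ linearly to $\bigwedge^\bullet W$ by antisymmetrizing products. Then $b(\eta)(1)=\eta$ and $[\iota_m,b(\eta)]=b(\iota_m\eta)$ for $m\in W^\vee$.

Every $\omega\in\bigwedge^3W$ has the form $w_1\wedge w_2\wedge w_3$. Orthogonalizing the $w_i$ over the fraction field of $S$ shows that $b(\omega)^2$ is multiplication by the cubic form $B(\omega,\omega):=\det(B(w_i,w_j))$.

For $t=(y,B,m,\omega)\in W\times\mathcal B\times W^\vee\times\bigwedge^3W$, set $\xi=x-x_0y$ and
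\[
D_t=a(\xi)+b(\omega)+x_0^2\,\iota_m,\qquad f_t=B(\xi,\xi)+x_0^2\,m(\xi)+B(\omega,\omega).
\]
The operator $D_t$ is odd of weight $\frac32$, and
\begin{equation}\label{eq:square}
D_t^2=f_t+x_0^2\,b(\iota_m\omega).
\end{equation}
Let $T=\{\iota_m\omega=0\}$, with base point $t_0=(0,B_0,m_0,0)$, and write $D_0=D_{t_0}$. Under $\bigwedge^3W\cong W^\vee$, the equations of $T$ say that $m$ and $\omega$ are linearly dependent. So $T$ is the model in Theorem \ref{thm:local}(iii).

For $t\in T$ near $t_0$, the operator $D_t$ is a matrix factorization of $f_t$ in the sense of \cite{Eis}. Its odd-to-even part is a map on $\P^4$,
\[
0\to\OO(-2)^4\oplus\OO(-3)^4\to\OO\oplus\OO(-1)^6\oplus\OO(-2)\to N_t\to0 .
\]
The cokernel $N_t$ is a torsion-free sheaf on $X_t=\{f_t=0\}$. Let $E_t=N_t/\OO_{X_t}$ be its quotient by the section $1\in\bigwedge^0W$. The $E_t$ form a flat family with Hilbert polynomial $p$.

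The even-to-odd part of $D_t$ induces a map
\begin{equation}\label{eq:projection}
N_t\to\textstyle\bigwedge^3W\otimes\OO_{X_t},\qquad 1\mapsto\omega .
\end{equation}
Suppose $\omega=0$, and set $q=B(\xi,-)+x_0^2m$, so that $q(\xi)=f_t$. The image of \eqref{eq:projection} is generated by $q$ and the Koszul relations among the components of $\xi$. These generate all relations modulo $f_t$. So $E_t$ surjects onto $K_{(1:y)}$, and the Hilbert polynomials show $E_t=K_{(1:y)}$.

It follows that $E_t$ is stable near $t_0$. The determinant condition holds when $X_t$ is smooth, hence on the integral scheme $T$ by Lemma \ref{lem:closed}. After shrinking $T$, we get a morphism $T\to\MM$.

\begin{lem}\label{lem:gauss}
For $\omega\ne0$, we have $E_t\in\MM^\circ$, and $\gamma(E_t)$ is the hyperplane $\xi\wedge\omega=0$.
\end{lem}

\begin{proof}
The component $W\to\bigwedge^4W$ of $D_t$ is the wedge product with $\omega$. Thus,
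\begin{equation}\label{eq:generator}
\operatorname{coker}\bigl(S_1\otimes H^0(E_t(1))\to H^0(E_t(2))\bigr)=\textstyle\bigwedge^4W/(\omega\wedge W).
\end{equation}
This vanishes for $\omega\ne0$, whereas the left side is non-zero for each sheaf $K_P$.

It suffices to prove the second claim for smooth $X_t$. Choose a basis with $\omega=e_1\wedge e_2\wedge e_3$, and let $W'=\langle e_1,e_2,e_3\rangle$. Dividing \eqref{eq:projection} by $\omega$ gives a map $E_t\to\OO^3$. As $b(\omega)$ preserves $\bigwedge^\bullet W'\otimes S$, it sends $\eta\in\bigwedge^2W'$ to $\xi_4\,e_4\wedge\eta$. So this is the evaluation map, and its cokernel $L_A$ is killed by $\xi_4$.
\end{proof}

\subsection{Versality}

\begin{lem}\label{lem:versal}
Let $R$ be a local Artin $\C$-algebra. Let $D$ be an odd operator of weight $\frac32$ on $\Lambda\otimes R$ that lifts $D_0$ and whose square is a cubic form. Then $D$ is conjugate to $D_t$ for some $t\in T(R)$ lifting $t_0$.
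\end{lem}

\begin{proof}
We begin with first order deformations, by the standard computation for Koszul factorizations (compare \cite{Dyc}). Placing contractions on the right identifies $\End(\Lambda)$ with $\bigwedge^\bullet W\otimes\bigwedge^\bullet W^\vee\otimes S$. The differential $[D_0,-]$ becomes the sum of contraction with $x$ on the second factor and contraction with $B_0(x,-)+x_0^2m_0$ on the first. Since $x_1,\dots,x_4$ is a regular sequence, the map
\[
\End(\Lambda)\to\bigl(\textstyle\bigwedge^\bullet W\otimes\C[x_0],\ x_0^2\iota_{m_0}\bigr),\qquad\delta\mapsto\bar\delta=\delta(1)|_{x=0},
\]
is a quasi-isomorphism.

Let $\delta$ be odd of weight $\frac32$, and suppose that $[D_0,\delta]$ is a cubic form $g$. By weights, $\bar\delta=\dot\omega-x_0\dot y$ with $\dot\omega\in\bigwedge^3W$ and $\dot y\in W$. The $\bigwedge^2W$-component of $x_0^2\iota_{m_0}\bar\delta=g|_{x=0}$ gives $\iota_{m_0}\dot\omega=0$. So $(\dot y,0,0,\dot\omega)$ is tangent to $T$. Subtracting the derivative of $D_t$ in this direction, we may assume $\bar\delta=0$, and then $g(P)=0$. Subtracting a derivative in the directions $(B,m)$, we may also assume $g=0$. Then $\delta$ is a coboundary. This proves the lemma for the dual numbers.

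In general, we use induction along a small extension $R\to R/(\epsilon)$. After conjugating, $D=D_t+\epsilon\delta$, where $t$ is an $R$-point of the ambient affine space that lies in $T$ modulo $\epsilon$. If $m_0\ne0$, then $T$ is smooth, and we choose $t\in T(R)$. If $m_0=0$, then $D_0$ vanishes at $x=0$. By \eqref{eq:square},
\[
D^2=f_t+x_0^2\,b(\iota_m\omega)+\epsilon[D_0,\delta].
\]
Applying this to $1$, setting $x=0$, and taking the $\bigwedge^2W$-component gives $\iota_m\omega=0$. Thus, $t\in T(R)$ in both cases, and $[D_0,\delta]$ is a cubic form. By the first order case, we can remove $\epsilon\delta$ by a conjugation and by adding $\epsilon$ times a tangent vector to $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}, part \textup{(iii)}]
Let $(X_R,\EE)$ be a deformation of $(X,K_P)$ over $R$. We have $\Ext^2(K_P,\OO_X)=H^1(K_P(-2))^\vee=0$. Hence, the extension $N_{t_0}$ lifts to an extension $0\to\OO_{X_R}\to\NN\to\EE\to0$. As $H^1(N_{t_0}(n))=0$ for all $n$, the module of twisted sections of $\NN$ is a flat deformation of that of $N_{t_0}$. Its resolution lifts the given one, and it is killed by the equation of $X_R$. So it defines an operator $D$ as in Lemma \ref{lem:versal}. Since $H^0(\NN)=R$ generates the subsheaf $\OO_{X_R}$, we get $\EE\cong E_t$ for some $t\in T(R)$.

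Next, consider a tangent vector to $T$ that changes neither $f$ nor $K_P$. Formula \eqref{eq:generator}, over the dual numbers, gives $\dot\omega=0$. Part (i) gives $\dot y=0$. Since $f$ is unchanged, $\dot B=\dot m=0$.

Thus, $T\to\MM$ is surjective on Artinian points centered at $K_P$ and injective on tangent vectors at $t_0$. It therefore induces an isomorphism of complete local rings. The preimage of $\XX$ is $\{\omega=0\}$ by Lemma \ref{lem:gauss}. On this locus, $m$ is the differential of $f_t$ at $(1:y)$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We now restrict all families to $U$. This section proves the following theorem, and then shows that its hypothesis is sharp.

\begin{thm}\label{thm:main}
The schemes $\Mv$ and $\Theta_X$ form flat families over $U$. Let $X$ be a cubic threefold with rational singularities.
\begin{enumerate}
\item The moduli space $\Mv$ is connected and Cohen--Macaulay of pure dimension four.
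\item The scheme $\Theta_X$ is Gorenstein, and it has a point $0$ whose tangent cone is the affine cone over $X$.
\item There is a morphism $\rho\colon\Bl_0\Theta_X\to\Mv$ that embeds the exceptional divisor $X$ by $P\mapsto K_P$. It is an isomorphism over the complement of $\Sing X\subset\Mv$, and its fiber over each point of $\Sing X$ is $\P^1$.
\end{enumerate}
\end{thm}

The divisor $\XX\subset\MM$ is Cartier exactly away from $\Sigma$. We define
\[
\MM^\pm=\Proj_\MM\bigoplus_{n\ge0}\OO_\MM(\pm n\XX).
\]

\begin{lem}\label{lem:flip}
The maps $\MM^\pm\to\MM$ are projective, and they are isomorphisms away from $\Sigma$. Both $\MM^\pm$ are smooth at all points over $\XX$.
\begin{enumerate}
\item In $\MM^+$, the preimage $\Sigma^+$ of $\Sigma$ is a $\P^1$-bundle over $\Sigma$. The strict transform of $\XX$ is isomorphic to $\XX$ and meets $\Sigma^+$ transversally in a section. The map $\gamma$ is given by five sections of a line bundle $h$, with base locus $\Sigma^+$. The degree of $h$ on the fibers of $\Sigma^+$ is $-1$, and $h|_\XX=2H$.
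\item On $\MM^-$, the map $\gamma$ is a morphism. The strict transform $\XX^-$ is the complement of $\MM^\circ$, and it consists of the triples $(f,P,\Pi)$ with $P\in\Sing(X\cap\Pi)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write a point of the cone in Theorem \ref{thm:local} as $(m,\omega)=(\alpha u,\beta u)$. Remembering $[\alpha:\beta]$, or remembering $[u]$, gives two small resolutions. They are the total spaces of $\OO_{\P^1}(-1)^4$ and $\OO_{\P^3}(-1)^2$. The divisor $\beta=0$ has degree $1$ on $\P^1$ in the first, and degree $-1$ on $\P^3$ in the second. Hence, they are the local models of $\MM^+$ and $\MM^-$. By Lemma \ref{lem:gauss}, $\gamma$ sends a point to the hyperplane $u(\xi)=0$. In particular, it restricts to the Gauss map on $\XX\setminus\Sigma$. All claims can be read off from this.
\end{proof}

We keep the name $\XX$ for the strict transform in $\MM^+$.

\begin{lem}\label{lem:flat}
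The spaces $\MM$ and $\MM^+$ are flat over $U$, with connected Cohen--Macaulay fibers of dimension four. Their fibers over a general nodal cubic are integral.
\end{lem}

\begin{proof}
Suppose that a fiber $\MM^-_f$ has a component $\Gamma$ of dimension at least five. The fibers of $\gamma|_\Gamma$ are complete and of positive dimension, while those of $\gamma$ on $\MM_f^\circ$ are affine. So $\Gamma$ meets the Cartier divisor $\XX^-$, and the intersection has dimension at least four.

Now $\XX^-_f$ is the union of the smooth locus of $X$ and a $\P^3$-bundle over $\Sing X$. It has dimension at most four. A component of dimension four consists of pairs $(P,\Pi)$ with $P\in\Pi$ and $P$ on a singular curve of $X$, so it dominates $\P^\vee$. Thus, $\Gamma$ meets $\MM^\circ$ and dominates $\P^\vee$. It follows that $\Det(f|_\Pi)$ is infinite for general $\Pi$, contradicting Lemmas \ref{lem:rational} and \ref{lem:det}.

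Therefore, $\MM_f$ has dimension at most four. So does $\MM_f^+$, since $\dim\Sigma_f^+\le2$. Both total spaces are Cohen--Macaulay of dimension $39$, and $U$ is smooth of dimension $35$. Hence, both are flat with Cohen--Macaulay fibers. The general fiber is connected by \cite[Theorem 7.1]{BBF}, so all fibers are.

For a general nodal cubic, $\gamma$ is quasi-finite on the dense open set $\MM_f^\circ$, by Lemmas \ref{lem:det} and \ref{lem:nodal}. So every component dominates $\P^\vee$. Over the smooth sections, $\MM_f^\circ$ is the \'etale cover given by the $72$ roots in the relative Picard scheme. This cover is connected by Lemma \ref{lem:nodal}. The fiber is thus irreducible and generically reduced, hence integral.
\end{proof}

The next lemma holds in any characteristic.

\begin{lem}\label{lem:blowup}
Let $c\colon\NN\to\mathcal Z$ be a morphism of flat projective schemes over a noetherian base, with $c_*\OO=\OO$. Let $\XX\subset\NN$ be a family of cubic threefolds, embedded as a Cartier divisor with normal bundle $\OO(-1)$. Assume that $c$ contracts a curve in a fiber if and only if it lies in $\XX$. Then $c$ is the blow up of a section $0$. The same holds on each fiber, and the tangent cone of the fiber at $0$ is the cone over $X$.
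\end{lem}

\begin{proof}
The divisor $-\XX$ is $c$-ample, and $H^1(\OO_X(n))=0$ for all $n$. By descending induction, $R^1c_*\OO(-n\XX)=0$ for $n\ge0$. So the ideals $I_n=c_*\OO(-n\XX)$ satisfy
\[
\bigoplus_{n\ge0}I_n/I_{n+1}=\bigoplus_{n\ge0}\pi_*\OO_\XX(n).
\]
Thus, $I_1$ is the ideal of a section. This ring is generated in degree one, so $I_n=I_1^n+I_k$ for all $k\ge n$. As $\bigoplus I_k$ is finitely generated, $I_k\subset I_1^n$ for $k\gg0$. Hence, $I_n=I_1^n$ and $\NN=\Proj\bigoplus I_1^n$. The sheaves $\OO/I_1^n$ are flat over the base, so all of this commutes with base change.
\end{proof}

For smooth $X$, we use \cite[Lemmas 7.3 and 7.4]{BBF}. They say that $X\subset\Mv$ has normal bundle $\OO_X(-1)$, and that the Abel--Jacobi map $\Psi$ contracts $X$ to $0$ and identifies its complement with the complement of $0$ in the theta divisor. That divisor is normal, so Lemma \ref{lem:blowup} recovers the statement that $\Psi$ is the blow up. The maps $\Psi$ are Albanese maps, so they fit into a morphism over $\Usm$.

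\begin{lem}\label{lem:nef}
On $\MM^+$, set $\theta=h+2\XX$. Then $\XX|_\XX=-H$ and $K_{\MM^+}\sim\theta+\XX$. The divisors $\theta$ and $\theta-\XX$ are nef and big over $U$. A curve $C$ in a fiber has $\theta\cdot C=0$ if and only if $C\subset\XX$.
\end{lem}

\begin{proof}
The variety $\XX$ is open in a vector bundle over $\P^4$, so its Picard group is generated by $H$. Its normal bundle can thus be computed on a smooth fiber.

Let $X$ be smooth, with theta divisor $\Theta_X$. By adjunction, $K_{\Mv}=\Psi^*\Theta_X+X$. By \cite[Lemmas 2.1 and 2.5]{BBF}, $\gamma$ is the Gauss map of $\Theta_X$. The partial derivatives of the theta function vanish to order two at $0$, so $h=\Psi^*\Theta_X-2X$. Therefore, $K_{\MM^+}\sim\theta+\XX$ over $\Usm$. By Lemma \ref{lem:flat}, the preimage of the discriminant is a principal prime divisor. So the formula holds everywhere.

On $\XX$, we have $\theta=0$ and $\theta-\XX=H$. On $\Sigma^+$, the divisor $h+\XX$ has degree zero on the rulings and equals $H$ on a section, so it is the pull-back of $H$. Thus, $\theta=H+\XX$ is positive on the curves in $\Sigma^+$ that are not in $\XX$.

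Any remaining curve satisfies $h\cdot C\ge0$ and $\XX\cdot C\ge0$. If both numbers vanish, then $C$ misses $\XX$ and the base locus $\Sigma^+$, and is contracted by $\gamma$. This is impossible, as the fibers of $\gamma$ on $\MM_f^\circ$ are affine. Bigness holds because $\gamma$ is generically finite on a general fiber.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (i) is contained in Lemma \ref{lem:flat}. The variety $\MM^+$ has rational singularities and Cartier canonical class, so its singularities are canonical. For $n\ge2$, the divisor
\[
n\theta-K_{\MM^+}=(n-2)\theta+(\theta-\XX)
\]
is nef and big over $U$. By the basepoint-free theorem \cite[Theorem 3.24]{KM}, $\theta$ is the pull-back of a relatively ample line bundle under a birational contraction
\[
c\colon\MM^+\to\Theta'=\Proj_U\bigoplus_{n\ge0}\pi_*\OO(n\theta).
\]
This line bundle is $K_{\Theta'}$, and $K_{\MM^+}=c^*K_{\Theta'}+\XX$. Hence, $\Theta'$ has canonical Gorenstein singularities. Over $\Usm$, the map $c$ is $\Psi$. Thus, $\Theta'$ is the relative canonical model $\Theta$.

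By Kawamata--Viehweg vanishing, $R^i\pi_*\OO(n\theta)=0$ for $i>0$ and $n\ge2$. Since $\MM^+$ is flat, these $\pi_*\OO(n\theta)$ are locally free. So $\Theta$ is flat over $U$, with Gorenstein fibers. Lemma \ref{lem:blowup} now gives (ii) and identifies $\MM_f^+$ with $\Bl_0\Theta_X$. The morphism $\rho$ is $\MM_f^+\to\MM_f$, and (iii) follows from Lemma \ref{lem:flip}.
\end{proof}

\begin{prop}\label{prop:sharp}
Let $f\ne0$ be a cubic form outside $U$.
\begin{enumerate}
\item If $X$ is normal, then $\dim\Mv\ge5$.
\item No flat polarized projective family over a neighborhood $U'$ of $f$ restricts to $(\Theta,K_\Theta)$ over $U\cap U'$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemmas \ref{lem:rational} and \ref{lem:det}, $\Det(f|_\Pi)$ has positive dimension for general $\Pi$. This proves (i).

Suppose that $\Theta'\to U'$ is a family as in (ii), with $U'$ affine. Fix a point $o\in\P^4$. Let $s$ be the section of $\theta$ whose divisor is $\{o\in\Pi\}+2\XX$. Its non-vanishing locus in $\Theta$ is the part of $\MM^\circ$ where $o\notin\Pi$. Since $\Theta'$ is flat and $U'\setminus U$ has codimension at least two, sections of line bundles extend across the preimage of $U'\setminus U$. Thus, $s$ extends to $\Theta'$, and the functions on the affine scheme $\Theta'_s=\{s\ne0\}$ can be computed over $U\cap U'$.

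Let $\DD'$ be the smooth affine variety of triples $(f',\Pi,A)$ with $f'\in U'$, $o\notin\Pi$, and $\det A=f'|_\Pi$. We claim that the locus $f'\notin U$ has codimension at least two in it. Write $f'=\det A+\ell q$, where $\Pi=\{\ell=0\}$. If $\det A$ defines a smooth surface, then $f'\in U$. If it defines a reduced surface, then $f'$ has isolated singularities for general $q$, so again $f'\in U$. The remaining $A$ have codimension at least two, because the discriminants of $\det A$ on two skew lines both vanish.

It follows that $\Theta'_s=\DD'\git G$. Its fiber over $f$ has dimension at least five, contradicting flatness.
\end{proof}

Finally, we compare $\Theta_X$ with the compactification of Laza, Sacc\`a and Voisin. For a general cubic fourfold, they extend the intermediate Jacobians of its smooth hyperplane sections to a flat projective family $\overline J\to(\P^5)^\vee$ with integral fibers. The total space is smooth with trivial canonical class, and the closure $\overline\Theta$ of the theta divisors is relatively ample \cite[Sections 4 and 5]{LSV}.

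\begin{prop}\label{prop:LSV}
The fiber of $\overline\Theta$ over any hyperplane section $X$ is isomorphic to $\Theta_X$.
\end{prop}

\begin{proof}
By relative Kodaira vanishing, $\pi_*\OO(\overline\Theta)$ is a line bundle that commutes with base change. It is generated by the equation of $\overline\Theta$, so $\overline\Theta$ is flat. Locally on $(\P^5)^\vee$, we choose coordinates on the hyperplanes and pull back $\MM^+$ and $\Theta$ from $U$. Then $\Theta$ and $\overline\Theta$ are flat Gorenstein families with relatively ample canonical class, and they agree over the smooth sections. It is enough to show that they are isomorphic in codimension one. For this, we use the argument of Matsusaka and Mumford.

A general singular section is a general nodal cubic $x_4q+g=0$. By \cite{CM} and \cite[Sections 1 and 5]{LSV}, the fiber of $\overline J$ is a rank one degeneration of the Jacobian of the curve $q=g=0$, with extension class $e\ne0$. By \cite[Section 1]{Mum}, its theta divisor is, up to translation, the closure of $\vartheta(z)+w\,\vartheta(z+e)=0$, where $w\in\C^*$ and $\vartheta$ is the theta function of the curve. It is integral and birational to the Jacobian, so it is not ruled.

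Over this cubic all sheaves are stable, by Lemmas \ref{lem:nodal} and \ref{lem:stable}. So $\MM^+$ is smooth there, and its pull-back is smooth by Bertini's theorem. By Abhyankar's lemma \cite[VI.1.2]{Kol}, the divisor of $\overline\Theta$ over the discriminant is not exceptional over $\MM^+$. By Lemma \ref{lem:flat}, it is the unique divisor of $\Theta$ over the discriminant.
\end{proof}

\section{Positive characteristic}\label{sec:charp}

In this section, $X$ is a smooth cubic threefold over an algebraically closed field. In positive characteristic, choose a lift $\XX$ over the ring $R$ of Witt vectors. The intermediate Jacobian $J(X)$ of \cite{Ach,Ciu} is the reduction of that of the generic fiber.

\begin{thm}\label{thm:charp}
The moduli space $\Mv$ is a smooth irreducible fourfold. The theta divisor of $J(X)$ has exactly one singular point, and $\Mv$ is its blow up at this point, with exceptional divisor $X$.
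\end{thm}

The proof of Theorem \ref{thm:classification} used characteristic zero only in Lemma \ref{lem:restriction}. We replace that step with elementary modifications, following Langer \cite[Section 3]{Lan1}; see also \cite{Kos} for the Bogomolov inequality on hypersurfaces.

\begin{lem}\label{lem:restrictionp}
For smooth $X$, Lemma \ref{lem:restriction} holds in every characteristic.
\end{lem}

\begin{proof}
If $\ch_{\le2}(F)=(r,cH,dH^2)$, set $\nu(F)=c/r$ and $\Delta(F)=c^2-2rd$. Let $F$ be torsion-free and slope-semistable on $X$, and suppose that $F|_Y$ is unstable for general $Y$. The Picard group of the generic hyperplane section is generated by $H$. So $F|_Y$ has a saturated subsheaf $F_1$ of rank $s$, with $c_1(F_1)=aH$ and $\delta:=ra-sc\ge1$. The kernel $F'$ of $F\to F|_Y/F_1$ satisfies
\[
F(-1)\subset F'\subset F,\qquad\Delta(F')=\Delta(F)-2\delta-s(r-s).
\]
Its Harder--Narasimhan factors have $\nu$ in $[\nu(F)-1,\nu(F)]$. If they all satisfy $\Delta\ge0$, then bounding the variance of these slopes gives $\Delta(F')\ge-s(r-s)$. Equality requires a factor of slope $\nu(F)$. Hence, in this case,
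\begin{equation}\label{eq:delta}
\Delta(F)\ge2\delta,\quad\text{with strict inequality if $F$ is slope-stable.}
\end{equation}

We deduce that $\Delta\ge0$ for all semistable sheaves. In each rank, $\Delta$ is bounded below on them \cite[Section 3]{Lan1}. Take a counterexample $F$ of minimal rank, and then of minimal $\Delta$. The inequality holds on the del Pezzo surface $Y$, since stable bundles there satisfy $\chi(\mathcal End)\le1$. So $F|_Y$ is unstable. By minimality, $F'$ is unstable and its factors satisfy $\Delta\ge0$. Now \eqref{eq:delta} is a contradiction.

Suppose that $F=E^{\vee\vee}$ has unstable restriction. It is stable with $\Delta\le4$, so $\delta=1$, $s=1$, and $a=0$. Then $N=F'(1)^{\vee\vee}$ has $c_1=0$ and $\Delta\le0$. It is semistable, because its quotients have $\nu\ge-\frac13$. Thus, $\Delta(N)=0$, and by \eqref{eq:delta} its general restriction is semistable. This restriction has three sections by Riemann--Roch, so it is trivial. The restriction sequence gives $H^1(N(n))=0$ for all $n$. Hence, the sections lift, and $N\cong\OO_X^3$.

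For each general $Y$, we have embedded $F$ in $\OO_X^3$ with determinant vanishing on $Y$. This forces $\hom(F,\OO_X)\ge4$. By Lemma \ref{lem:evaluation}, $F|_Y\cong\Omega_{\P^3}(1)|_Y$. This bundle is stable, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:charp}]
In characteristic zero, this is \cite[Theorem 7.1]{BBF}. Otherwise, let $\MM\to\Spec R$ be the relative moduli space, which is projective \cite{Lan2}. By Lemma \ref{lem:restrictionp}, Theorem \ref{thm:classification} applies to both fibers. All sheaves are stable, and each is the kernel $E$ of a map $\OO^n\to Q$ with $Q=\II_P(1)$ or $Q=L_A$. Since $H^*(E)=0$,
\[
\Ext^2(E,E)=\Ext^3(Q,E)=\Hom(E,Q(-2))^\vee .
\]
For $K_P$, this vanishes by stability. For $E_A$, it vanishes because $H^0(L_A(-1))=0$ and $E_A(1)$ is globally generated, by the columns of $A$ and the equation of $\Pi$. Thus, $\MM$ is smooth over $R$, with irreducible four-dimensional fibers.

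The proofs of Theorem \ref{thm:local}(i) and (ii) apply over $R$. So $\XX\subset\MM$ is a divisor, its normal bundle is $\OO(-1)$ by specialization, and the fibers of $\gamma$ on $\MM^\circ$ contain no complete curves.

Choose a base point in $\XX(R)$. Since $\MM$ is smooth and projective, the Albanese variety of its generic fiber extends to an abelian scheme $\mathcal J$, with special fiber $J(X)$. By the N\'eron property, the Abel--Jacobi map extends to $\Psi\colon\MM\to\mathcal J$, and it contracts $\XX$ to the zero section. Its image $\Theta$ is a flat divisor. The special fiber of $\Theta$ defines a principal polarization, so it is reduced. Hence, $\Theta$ is normal and $\Psi_*\OO_\MM=\OO_\Theta$.

The line bundle $h=\Psi^*\Theta-2\XX$ agrees with $\gamma^*\OO(1)$ on the generic fiber, and hence on $\MM^\circ$. The five sections that define $\gamma$ are regular in codimension one, so they extend to $\MM$. As in Lemma \ref{lem:nef}, $h+2\XX$ is then positive on every curve in a fiber that is not contained in $\XX$. Lemma \ref{lem:blowup} completes the proof.
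\end{proof}

\section{The singularity of the theta divisor}\label{sec:hessian}

We return to a smooth complex cubic threefold $X=\{f=0\}\subset\P(V)$. In this last section, we compute the analytic type of $\Theta_X$ at $0$.

\begin{thm}\label{thm:hessian}
The germ $(\Theta_X,0)$ is analytically isomorphic to $\{f+\Hess(f)=0\}\subset(\C^5,0)$. It has Milnor number $32$ and Tjurina number $31$. In particular, it is not isomorphic to the vertex of the cone over $X$, even formally.
\end{thm}

We use two results of Clemens and Griffiths \cite[Sections 12 and 13]{CG}. First, the Abel--Jacobi map $a$ of the Fano surface of lines is an immersion. Under the identification $T_0J(X)=V$, it maps the tangent plane at a line $\P(L)$ onto $L\subset V$. Second, $\Theta_X$ is the set of differences $a(L)-a(L')$. In particular, $\Theta_X$ is symmetric, so in linear coordinates on $V$ it has an odd local equation
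\[
\vartheta=f_3+f_5+f_7+\cdots,\qquad f_3\ne0 .
\]
Recall also that the Jacobian ring of $f$ has dimension $32$, and that its top piece has degree five and is spanned by $\Hess(f)$.

\begin{lem}\label{lem:f5}
After scaling $\vartheta$, we have $f_3=f$ and $f_5\equiv c\Hess(f)$ modulo $f$, for a constant $c\ne0$.
\end{lem}

\begin{proof}
Let $\P(L)\subset X$ be a line and $x\in L$. Choose an arc $a(t)$ in the image of the Fano surface, through $a(L)$, with $a'(0)=x$. Then $x(t)=a'(t)$ satisfies $f(x(t))=0$. Write $x'$ and $x''$ for its derivatives at $t=0$, and $\mathsf H_x$ for the Hessian form of $f$ at $x$. Differentiating twice gives $df_x(x'')=-\mathsf H_x(x',x')$.

The function $\vartheta$ vanishes on the arc
\[
a(t)-a(-t)=2tx+\tfrac13t^3x''+O(t^5).
\]
The coefficient of $t^3$ gives $f_3(x)=0$. Since lines cover $X$, we may assume $f_3=f$. The coefficient of $t^5$ gives $\frac43df_x(x'')+32f_5(x)=0$, that is,
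\begin{equation}\label{eq:f5}
f_5(x)=\tfrac1{24}\,\mathsf H_x(x',x').
\end{equation}

Now let the line be of the first type. In suitable coordinates, $L=\{x_2=x_3=x_4=0\}$ and
\[
f\equiv x_0^2x_2+x_0x_1x_3+x_1^2x_4\pmod{(x_2,x_3,x_4)^2}.
\]
The tangent space of the Fano surface consists of the maps $L\to V/L$ of the form
\[
(u_0,u_1)\mapsto\alpha\,(u_1,-u_0,0)+\beta\,(0,u_1,-u_0).
\]
The Gauss map of $a$ is the inclusion into the Grassmannian. Its differential is the second fundamental form $\mathrm{II}\colon L\times L\to V/L$, which is therefore non-zero. By symmetry of $\mathrm{II}$, the map $\mathrm{II}(u,-)$ has $(\alpha,\beta)=\kappa(u_1,-u_0)$, with $\kappa\ne0$ independent of $u$. For $x=(u_0,u_1,0,0,0)$, we obtain
\[
x'\equiv\mathrm{II}(x,x)=\kappa\,n\pmod L,\qquad n=(u_1^2,\,-2u_0u_1,\,u_0^2).
\]
On the other hand,
\[
\mathsf H_x=\begin{pmatrix}0&M\\M^T&M'\end{pmatrix},\qquad M=\begin{pmatrix}2u_0&u_1&0\\0&u_0&2u_1\end{pmatrix}.
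\]
The cross product of the rows of $M$ is $2n$. Hence, $\det\mathsf H_x=4\,n^TM'n$ and $\mathsf H_x(x',x')=\kappa^2\,n^TM'n$. By \eqref{eq:f5}, $f_5$ is a non-zero constant multiple of $\Hess(f)$ on $L$.

The Hessian does not lie in the Jacobian ideal, so it does not vanish on $X$. Thus, $f_5/\Hess(f)$ is a non-zero rational function on $X$ that is constant along general lines. A general point of $X$ lies on six distinct lines, all of the first type. Their directions form the intersection of a conic and a cubic, so they span the tangent space. The function is therefore constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hessian}]
Write $f_5=c\Hess(f)+qf$. After dividing $\vartheta$ by $1+q$ and rescaling, it agrees with $g=f+\Hess(f)$ modulo $\mathfrak m^7$.

The partial derivatives of $f$ form a regular sequence. Hence, the Jacobian ideal $J(g)$ has initial ideal $J(f)$. So the Milnor number of $g$ is $32$, and $\Hess(f)\notin J(g)$. From $\mathfrak m^6=\mathfrak m^4J(f)$ and Nakayama's lemma, we get $\mathfrak m^6=\mathfrak m^4J(g)$. By the finite determinacy theorem \cite[Theorem I.2.23]{GLS}, $g$ is determined by its $5$-jet. This proves the first claim.

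Euler's formula gives
\[
\sum_ix_i\,\partial_ig-3g=2\Hess(f).
\]
Thus, $(g)+J(g)=(\Hess(f))+J(g)$. Since $\mathfrak m\Hess(f)\subset J(g)$, this ideal has colength $31$. The Tjurina number depends only on the complete local ring, and for the cone $f=0$ it is $32$.
\end{proof}

\begin{thebibliography}{LLSvS17}

\bibitem[Ach14]{Ach} J.~Achter, \emph{Arithmetic Torelli maps for cubic surfaces and threefolds}, Trans. Amer. Math. Soc. 366 (2014).

\bibitem[BBF+24]{BBF} A.~Bayer, S.~Beentjes, S.~Feyzbakhsh, G.~Hein, D.~Martinelli, F.~Rezaee, B.~Schmidt, \emph{The desingularization of the theta divisor of a cubic threefold as a moduli space}, Geom. Topol. 28 (2024). Numbering as in arXiv:2011.12240.

\bibitem[Bea82]{Bea82} A.~Beauville, \emph{Les singularit\'es du diviseur $\Theta$ de la jacobienne interm\'ediaire de l'hypersurface cubique dans $\P^4$}, Lecture Notes in Math. 947, Springer, 1982.

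\bibitem[Bea00]{Bea00} A.~Beauville, \emph{Determinantal hypersurfaces}, Michigan Math. J. 48 (2000).

\bibitem[Bou87]{Bou} J.-F.~Boutot, \emph{Singularit\'es rationnelles et quotients par les groupes r\'eductifs}, Invent. Math. 88 (1987).

\bibitem[BW79]{BW} J.~W.~Bruce, C.~T.~C.~Wall, \emph{On the classification of cubic surfaces}, J. London Math. Soc. 19 (1979).

\bibitem[CG72]{CG} C.~H.~Clemens, P.~Griffiths, \emph{The intermediate Jacobian of the cubic threefold}, Ann. of Math. 95 (1972).

\bibitem[Ciu24]{Ciu} T.~Ciurca, \emph{Prym varieties and cubic threefolds over $\mathbb Z$}, arXiv:2409.15580.

\bibitem[CM78]{CM} A.~Collino, J.~P.~Murre, \emph{The intermediate Jacobian of a cubic threefold with one ordinary double point; an algebraic-geometric approach I, II}, Indag. Math. 40 (1978).

\bibitem[Dyc11]{Dyc} T.~Dyckerhoff, \emph{Compact generators in categories of matrix factorizations}, Duke Math. J. 159 (2011).

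\bibitem[EGA]{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, seconde partie}, Publ. Math. IH\'ES 17 (1963).

\bibitem[Eis80]{Eis} D.~Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. 260 (1980).

\bibitem[Elk78]{Elk} R.~Elkik, \emph{Singularit\'es rationnelles et d\'eformations}, Invent. Math. 47 (1978).

\bibitem[ES03]{ES} D.~Eisenbud, F.-O.~Schreyer, \emph{Resultants and Chow forms via exterior syzygies}, J. Amer. Math. Soc. 16 (2003).

\bibitem[GLS07]{GLS} G.-M.~Greuel, C.~Lossen, E.~Shustin, \emph{Introduction to singularities and deformations}, Springer, 2007.

\bibitem[HL10]{HL} D.~Huybrechts, M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge Univ. Press, 2010.

\bibitem[KM98]{KM} J.~Koll\'ar, S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

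\bibitem[Kol96]{Kol} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[Kos20]{Kos} N.~Koseki, \emph{On the Bogomolov--Gieseker inequality for hypersurfaces in the projective spaces}, arXiv preprint, 2020.

\bibitem[Lan04a]{Lan1} A.~Langer, \emph{Semistable sheaves in positive characteristic}, Ann. of Math. 159 (2004).

\bibitem[Lan04b]{Lan2} A.~Langer, \emph{Moduli spaces of sheaves in mixed characteristic}, Duke Math. J. 124 (2004).

\bibitem[LLPZ24]{LLPZ} C.~Li, Y.~Lin, L.~Pertusi, X.~Zhao, \emph{Higher dimensional moduli spaces on Kuznetsov components of Fano threefolds}, arXiv:2406.09124.

\bibitem[LLSvS17]{LLSvS} C.~Lehn, M.~Lehn, C.~Sorger, D.~van Straten, \emph{Twisted cubics on cubic fourfolds}, J. Reine Angew. Math. 731 (2017).

\bibitem[LSV17]{LSV} R.~Laza, G.~Sacc\`a, C.~Voisin, \emph{A hyper-K\"ahler compactification of the intermediate Jacobian fibration associated with a cubic 4-fold}, Acta Math. 218 (2017).

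\bibitem[Mum83]{Mum} D.~Mumford, \emph{On the Kodaira dimension of the Siegel modular variety}, Lecture Notes in Math. 997, Springer, 1983.

\bibitem[MY24]{MY} S.~Ma, S.~Yang, \emph{A moduli space of stable sheaves on a cubic threefold}, arXiv:2406.10104.

\bibitem[Sac20]{Sac} G.~Sacc\`a, \emph{Birational geometry of the intermediate Jacobian fibration of a cubic fourfold}, with an appendix by C.~Voisin, arXiv:2002.01420.

\bibitem[Sim94]{Sim} C.~Simpson, \emph{Moduli of representations of the fundamental group of a smooth projective variety I}, Publ. Math. IH\'ES 79 (1994).

\bibitem[SS16]{SS} E.~Shinder, A.~Soldatenkov, \emph{On the geometry of the LLSvS eightfold}, arXiv:1601.08186.

\end{thebibliography}

\end{document}
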